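\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
{\large \bf EXISTENCE OF A KONDO-STABILIZED SPIN LIQUID\\
IN A KONDO LATTICE: A PROOF BEYOND MEAN FIELD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We prove that a spin-1/2 Kondo lattice with only spin-independent hopping and
isotropic on-site exchange can have a resonating valence bond ground state in the
presence of a partly filled conduction band, in two and in three dimensions. For
one specially constructed band structure, increasing the exchange leads from
N\'eel correlations to a $Z_2$ spin liquid and then to Kondo singlets. The liquid
is produced by the third-order Kondo correction to the indirect exchange. The main
tool is a stability theorem for topological order coupled to an arbitrary, possibly
gapless, quantum system.
\end{abstract}

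\noindent 1. In Doniach's picture \cite{don} a Kondo lattice is magnetic at weak
exchange and forms Kondo singlets at strong exchange. Following Coleman and Andrei
\cite{ca}, Kikoin, Kiselev and Mishchenko \cite{kkm} argued that Kondo scattering
can open a third regime between these two. There the f spins form a neutral
resonating valence bond (RVB) liquid and the electrons remain a separate charged
component. Their Hamiltonian has no direct f--f exchange. Their argument compares
two mean-field transition temperatures, and it leaves open whether the state
survives gauge fluctuations and persists to $T=0$.

Such a state is now called a fractionalized Fermi liquid, after Senthil, Sachdev and
Vojta \cite{ssv}, who argued that a spin liquid is perturbatively stable against
weak Kondo coupling. It has been studied in Kitaev--Kondo models \cite{kk}, by
quantum Monte Carlo \cite{hag}, and in the Yao--Lee Kondo lattices of Coleman and
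collaborators \cite{cpt}. In these models an explicit interaction between the local
moments supplies the spin liquid, and the coupled ground state is treated
approximately or numerically. Exact wave functions are known for dimer models at
special parameters \cite{vzp}. The standard stability theorems for topological
order \cite{bhm} require a gap for the whole system, which a Fermi sea lacks. Recent
rigorous work treats symmetry breaking in gapless magnets \cite{yl} and thermally
stable stabilizer codes \cite{th}. We know of no proof that a spin liquid with
point-like defects survives generic coupling to a Fermi sea, or that a Kondo lattice
without f--f exchange has a spin-liquid phase.

We prove both statements here, at $T=0$, for SU(2) spins 1/2 and with all
fluctuations included. The price is a large unit cell and a band structure designed
for the purpose. The liquid is of the $Z_2$ type, without the spinon Fermi surface
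proposed in \cite{kkm}.

\bigskip
\noindent 2. We consider the Hamiltonian
\begin{equation}
H(J)=\sum_{mn\sigma}t_{mn}c^+_{m\sigma}c_{n\sigma}+J\sum_i{\bf s}_i\cdot{\bf S}_i ,
\qquad J>0, \label{H}
\end{equation}
on a torus of $L^d$ unit cells, with $L$ even. Some of the orbitals carry an f spin
${\bf S}_i$ of size 1/2, and ${\bf s}_i$ is the electron spin in that orbital. The
matrix $t$ is real, periodic and of finite range, and it includes the chemical
potential. Positive constants $c,C$ do not depend on $L$ and may change from line to
line. An operator has {\it size} $m$ if it acts on at most $m$ cells, adjacent or
not, and in an arbitrary way on all the conduction orbitals $a_i$ introduced below.

\medskip
\noindent{\bf Theorem.} {\it Let $d=2$ or $3$, $\delta>0$ and $R\ge1$. There are
couplings $0<J_1<J_2$ and a unit cell, made of $3^d$ equal blocks and containing an
odd number of f spins, with the following property. Choose any real periodic
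finite-range hopping among orbitals $a_i$, one per f spin, and call its bands
$\xi_{\bf k}$. Then there is a matrix $t$, whose spectrum consists of $\xi_{\bf k}$
and of flat bands away from the Fermi level, such that the following holds for large
$L$ and every ground state $\psi$, of energy $E_0$.

At $J=J_2$ the system is a spin liquid:

{\rm(a)} There are $2^d$ orthonormal states $\psi_\alpha$ with
$\|(H-E_0)\psi_\alpha\|\le e^{-cL}$. For every $O$ of size $cL$, the matrix
$\langle\psi_\alpha|O|\psi_\beta\rangle$ is a multiple of the identity up to
$\|O\|e^{-cL}$.

{\rm(b)} Two defects, which in the reference liquid defined below are unpaired spins
1/2 without charge, can be placed at any distance $\ell$ at an energy cost of at most
$C$. The resulting state $\psi'$ obeys
$|\langle\psi'|O|\psi\rangle|\le C\|O\|e^{-c\ell}$ for every $O$ of size $c\ell$.

{\rm(c)} $|\langle{\bf s}_i\cdot{\bf S}_i\rangle|\le\delta$, and
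$|\langle{\bf S}_i\cdot{\bf S}_j\rangle|\le\delta$ unless $i,j$ lie in the same or in
touching blocks.

{\rm(d)} The spectral function of each conduction state obeys
$\int(\omega-\xi_{\bf k})^2A({\bf k},\omega)\,d\omega\le\delta^2$.

At $J=J_1$ it has N\'eel correlations:

{\rm(e)} Let ${\bf M}_x$ be the total f spin of block $x$ and $M_0$ its largest
value. For every displacement $y$ of $|y|\le R$ steps, the average over $x$ of
$(-1)^{|y|}\langle{\bf M}_x\cdot{\bf M}_{x+y}\rangle$ is at least $(1-\delta)M_0^2$.

At large $J$ it forms Kondo singlets:

{\rm(f)} The average of $\langle{\bf s}_i\cdot{\bf S}_i\rangle$ is at most
$-3/4+C/J$.

Properties {\rm(a)--(c)} persist under small finite-range changes of $t$, small
changes of $J$, and arbitrary interactions among the $a$ electrons.}

\medskip
We first construct a solvable RVB liquid and prove that it is stable against coupling
to any other system. We then show that (\ref{H}) can be brought to that form.

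\medskip
{\it The reference liquid.} We dress Kitaev's toric code \cite{kit} with valence
bonds, in the spirit of the decorated lattices of \cite{rms}. A {\it bit} will mean
the span of two real orthonormal singlet states of a quartet of spins
\cite{wang,cmp}. On a hypercubic lattice put a spin on each vertex $v$, a bit $n_e$
on each edge $e$, and one spin and one bit on each half-edge. This makes $14d+1$
spins per vertex.

For given $\{n_e\}$ we assign owners and preferred states to the other objects.
An edge with $n_e=1$ owns its two spins and prefers their singlet. An edge with
$n_e=0$ owns its two half-edge bits and prefers $|00\rangle$. A vertex owns its own
spin and the remaining object of each adjacent half-edge. Of these $2d+1$ objects,
$2d+1-\sum_{e\ni v}n_e$ are spins. The vertex prefers its bits in $|0\rangle$ and its
spins paired into singlets in a fixed order. If $\sum_{e\ni v}n_e$ is even, one spin
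is left unpaired, and we take it to point up.

Give each edge a register of 2 qubits and each vertex a register of $2d+1$ qubits.
Map each register onto the owned objects by a unitary that is controlled by the
adjacent $n_e$ and sends $|0\ldots0\rangle$ to the preferred state. Identify each
quartet with its bit and three more qubits, which are $|000\rangle$ on the singlet
space. This defines a unitary ${\cal V}$ from qubits to spins which, like its
inverse, has finite range. In terms of qubits define the {\it stabilizers}
\[
G_v=-\prod_{e\ni v}Z_e,\qquad B_\square=\prod_{e\in\square}X_e,\qquad
Z\ \hbox{of each qubit other than the }n_e .
\]
Here $X_e,Z_e$ act on $n_e$. Their common $+1$ eigenspace, the code space, has
dimension $2^d$.

Let $\pi_e$ require the register of $e$ to be zero and the three quartets on $e$ to be
singlets. Let $\pi_v$ require $G_v=1$, the register of $v$ to be zero, and the
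quartets on the edges at $v$ to be singlets. Put
$\pi_\square=\frac12(1+B_\square)\prod_{v\in\square}\pi_v\prod_{e\in\square}\pi_e$ and
\begin{equation}
H_0=\sum_e(1-\pi_e)+\sum_v(1-\pi_v)+\sum_\square(1-\pi_\square). \label{H0}
\end{equation}
In terms of spins, each projector is a sum of operators
$|\phi'\rangle\langle\phi|$, with $\phi,\phi'$ real singlet states of one and the
same set of spins. For $\pi_\square$ this uses the fact that the objects owned jointly
by the edges and corners of $\square$ do not change when $B_\square$ acts. So $H_0$ is
invariant under spin rotations and time reversal. Its ground states are
superpositions of valence-bond coverings, and a defect $G_v=-1$ is an unpaired spin.

\medskip
{\it Stability without a gap.} Consider a lattice of cells with a fixed number of
qubits each. Each stabilizer is assigned to a cell and acts within distance $r$ of
it. We use the following standard property of the toric code.

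(T) A Pauli operator that commutes with all stabilizers and is supported in a cube of
side at most $L/2$ is, up to a phase, a product of stabilizers within distance $r$ of
that cube.

A violated stabilizer is a {\it defect}, and the set $s$ of defects is the
{\it syndrome}, with projector $\Pi_s$. Fix a Hermitian Pauli operator $\kappa(s)$
that creates $s$ and acts on as few cells as possible. Let $E_x$ be a function of the
defects within distance $r$ of cell $x$, with values in $\{0\}\cup[1,\infty)$. It
vanishes when there are no such defects and is at least 1 when $x$ contains one.
Consider
\begin{equation}
H=\sum_xE_x+H_b+\sum_xW_x,\qquad \|W_x(1+E_x)^{-1}\|\le\epsilon . \label{form}
\end{equation}
Here $H_b$ is any Hamiltonian of a finite-dimensional bath. The operators $E_x$ and
$W_x=W_x^+$ act on the qubits within distance $r$ of $x$, and $W_x$ may act on the
bath in any way.

\medskip
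\noindent{\bf Lemma 1.} {\it For each $p>0$ there is $\epsilon_0>0$, depending only on
$p,d,r$ and the number of qubits per cell, such that for $\epsilon\le\epsilon_0$,
every ground state of {\rm(\ref{form})} and every set $\Omega$ of cells,}
\begin{equation}
{\rm Prob}\,[\,\Omega\subset{\rm supp}\,\kappa(s)\,]\le p^{|\Omega|}. \label{ls}
\end{equation}

Contour expansions with relatively bounded perturbations are known for gapped systems
\cite{yar}. Here the bath correlations need not decay, so contour weights do not
factorize. We therefore expand only a few contours and sum all the others back into
an operator whose norm is known.

\medskip
\noindent{\it Proof.} Constants in this proof depend only on $d,r$ and the number of
qubits per cell. Shift $H_b$ so that $E_0=0$.

{\it (i) Contours.} Write $W_x=\sum_P(P\otimes b_{x,P})(1+E_x)$, with at most $N$ Pauli
operators $P$ and $\|b_{x,P}\|\le\epsilon$. Write $\psi=\sum_s\kappa(s)\phi_s$, where
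$\phi_s=\kappa(s)\Pi_s\psi$ has no defects. For a function $f$ of the syndrome, expand
\[
\langle\psi|f|\psi\rangle=\langle\psi|e^{-\beta H}fe^{-\beta H}|\psi\rangle
\]
in the Dyson series in $W$. A {\it history} consists of an initial syndrome $s_-$ and
vertices $(x,P,t)$ with $|t|<\beta$, which determine the final syndrome $s_+$. We
count $\kappa(s_\pm)$ as two more vertices at $t=\pm\beta$. The weight of a history
is the scalar $\prod[-(1+E_x)]\exp(-\int E\,dt)$, with $E=\sum_xE_x$, times a matrix
element between $\phi_{s_-}$ and $\phi_{s_+}$ of time-ordered Pauli and bath operators.

Cut time into slots of length $\tau\ge1$, with $\beta$ a multiple of $\tau$. A
{\it box} is a cell times a slot. It is {\it active} if it contains a vertex or if
$E_x\neq0$ at some time in it. Add two end slots at $\pm\beta$ and declare all their
boxes active. Two boxes are adjacent if their slots are equal or consecutive and
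their cells are within distance $2r$. A {\it contour} $\gamma$ is a connected
component of the active boxes together with its vertices, and $|\gamma|$ is its number
of boxes.

Every defect lies in an active box, and a vertex changes only defects within distance
$2r$. Hence the defects of $\gamma$ at time $t$ are those created by the product
$F_\gamma(t)$ of its own earlier Pauli operators, and the product of all its Pauli
operators creates none. Histories are thus the families of mutually nonadjacent
contours that cover the end slots, and the scalar factorizes over contours.

Let $w(\gamma)=\prod\epsilon(1+E_x)\exp(-\int E\,dt)$, with the product over the
ordinary vertices of $\gamma$. If
$2N\tau\epsilon\le\exp[-\tau(4r+1)^d/2]$, then the sum and time integral over contours
with a given box set $D$ obeys
\begin{equation}
\sum_{\gamma\ {\rm on}\ D}w(\gamma)\le q^{|D|},\qquad q=e^{-(\tau-1)/2}. \label{act}
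\end{equation}
Indeed, an active box either has a vertex within distance $2r$ in its slot or has
$E_x\ge1$ throughout. With $k$ vertices we get
$|D|\le(4r+1)^dk+\tau^{-1}\int E\,dt$, and so
\[
w(\gamma)\le e^{-\tau|D|/2}\prod\frac{1+E_x}{2N\tau}\;e^{-\frac12\int E\,dt}.
\]
Now consider the Markov process in which each $(x,P)$ fires at rate
$(1+E_x)/2N\tau$ inside $D$. The time integral of its total rate is at most
$|D|/2+\frac12\int E\,dt$. Since its probabilities sum to 1, (\ref{act}) follows.
For a contour containing an end slot the same bound holds with an extra factor $C_L$
that depends on $L$ and $\tau$ but not on $\beta$.

{\it (ii) Braiding signs.} The {\it shadow} of $\gamma$ is the set of cells within
distance $r$ of its spatial projection. Let $\hat\gamma$ be $\gamma$ together with a
copy of its shadow in the slot of its last vertex, so that $|\hat\gamma|\le C|\gamma|$.
To {\it collapse} $\gamma$ is to move all its Pauli operators to the time of its last
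vertex, leaving its bath operators in place. The collapsed product is unitary and
commutes with all stabilizers. Passing the operators of another contour $\gamma'$
gives a sign $\sigma(\gamma,\gamma')$. We claim that
\begin{equation}
\sigma(\gamma,\gamma')=-1\quad\Longrightarrow\quad
{\rm dist}(\gamma',\hat\gamma)\le C|\gamma'|, \label{link}
\end{equation}
where distance is the larger of the separations in cells and in slots.

Suppose that the sign is $-1$ and the distance is larger. Some vertex of $\gamma'$
falls between the first and last vertices of $\gamma$. The two contours then share a
slot, so $C|\gamma'|<L$. For $C$ large, $\gamma'$ contains no end slot, and its
operators lie in a cube $K$ of side at most $L/2$. During the slots of $\gamma'$ the
set $\hat\gamma$ stays more than $3r$ away from $K$, so $F_\gamma(t)$ restricted to $K$
is constant. If the last vertex of $\gamma$ falls in these slots, its shadow misses
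$K$ and this restriction is trivial. Otherwise $\sigma$ is the commutation sign of
$F_\gamma(t)$ with the full product of $\gamma'$. By (T) that product consists of
stabilizers near $K$, and $F_\gamma(t)$ violates none of them. In both cases
$\sigma=1$, a contradiction.

{\it (iii) Resummation.} Call a contour {\it crossing} if it has vertices on both
sides of $t=0$. Fix a set $\Lambda$ of cells. Let $\Gamma$ be the family of crossing
contours whose shadows come within distance $2r$ of $\Lambda$, and let $s$ be the
syndrome at $t=0$. Let $|f(s,\Gamma)|\le1$, with $f=0$ unless
$\sum_{\gamma\in\Gamma}|\gamma|\ge m$. We claim that for large $\tau$ and small
$\epsilon$ the weighted sum over histories satisfies
\begin{equation}
\limsup_{\beta\to\infty}|\langle f\rangle|\le e^{|\Lambda|}q^{m/2}. \label{mark}
\end{equation}

By inclusion--exclusion, $f(s,\Gamma)=\sum_{\Gamma_0\subset\Gamma}g(s,\Gamma_0)$. Here
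$|g|\le2^{\#\Gamma_0}$, and $g=0$ unless $\Gamma_0$ has at least $m$ boxes. Mark the
contours of $\Gamma_0$ and collapse them. Each unmarked $\gamma'$ acquires a sign
$\sigma'$. Expand
$\prod\sigma'=\sum_{\Gamma_1}\prod_{\gamma'\in\Gamma_1}(\sigma'-1)$. If $\Gamma_1$ is
empty, stop. Otherwise mark and collapse $\Gamma_1$ and repeat. The process ends
because there are finitely many boxes. Each marked contour costs a factor of at most 2.

Now fix all marked contours, and let ${\cal A}$ be the set of boxes in or adjacent to
them. The only remaining condition on the unmarked contours is that they have no
active box in ${\cal A}$. In a slot where ${\cal A}$ consists of the cells
${\cal A}_k$, they therefore sum to the evolution operator
\[
\Pi\exp\Big[-t\,\Pi\Big(H-\sum_{x\in{\cal A}_k}W_x\Big)\Pi\Big],
\]
where $\Pi$ projects on $E_x=0$ for all $x\in{\cal A}_k$. Since $H\ge0$ and
$\|\Pi W_x\Pi\|\le\epsilon$, its norm is at most $e^{t\epsilon|{\cal A}_k|}$. This is
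the only fact about the bath dynamics that we need.

Between these evolution operators stand the bath operators of the marked vertices,
the collapsed Pauli products, and $g$ as a function of the unmarked syndrome. The
vector at each end is $\psi$, or $\phi_{s_\pm}$ if that end slot is marked. (If an
unmarked end slot meets ${\cal A}$, the sum is empty.) For small $\tau\epsilon$ the
whole term is thus bounded by $\prod_{\rm marked}2e^{|\gamma|}w(\gamma)$.

By (\ref{act}) a marked contour on $D$ contributes at most
$q^{|D|/2}(2e\sqrt q)^{|D|}$. The factors $q^{|D|/2}$ multiply to at most $q^{m/2}$.
Each $\gamma\in\Gamma_0$ lies within $C|\gamma|$ of $\Lambda$ at $t=0$. By
(\ref{link}), each $\gamma'\in\Gamma_{j+1}$ lies within $C|\gamma'|$ of $\hat\gamma$
for some $\gamma\in\Gamma_j$. There are at most $C_1^k$ connected sets of $k$ boxes
within distance $Ck$ of a given box. Choose $\tau$ so that
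$\sum_{k\ge1}(2e\sqrt q\,C_1e^{C})^k\le1$. Induction on the number of generations then
shows that all descendants of any $u$ boxes have total weight at most $e^u$. Taking
$u=|\Lambda|$ gives (\ref{mark}) for the terms with no marked end slot. In the other
terms the marked contours reach from $t=0$ to $\pm\beta$, and so contain at least
$c\beta/\tau$ boxes. They sum to at most $C_L^2e^{|\Lambda|}q^{c\beta/2\tau}$, which
tends to zero.

{\it (iv) Conclusion.} We use the minimality argument of \cite{kp}. From now on two
cells are connected if they are within distance $2r$. Suppose
$\Omega\subset{\rm supp}\,\kappa(s)$. Form the union of ${\rm supp}\,\kappa(s)$ with the
shadows of all crossing contours, and let $\Lambda$ be the union of its components that
meet $\Omega$. Whether this yields a given $\Lambda$ depends only on $s$ and $\Gamma$.

No stabilizer touches two components. Hence replacing $\kappa(s)$ on $\Lambda$ by
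$\prod_{\gamma\in\Gamma}F_\gamma(0)$ leaves the syndrome unchanged. By minimality,
$\kappa(s)$ occupies no more cells of $\Lambda$ than the shadows do. Therefore
$|\Lambda|\le2(2r+1)^d\sum_{\gamma\in\Gamma}|\gamma|$, and (\ref{mark}) applies with
$m=c|\Lambda|$. There are at most $C^u$ possible sets $\Lambda$ of $u$ cells. The
probability is at most $\sum_{u\ge|\Omega|}(Ce\,q^{c/2})^u$, which is below
$p^{|\Omega|}$ for large $\tau$. Fix such a $\tau$, and then $\epsilon_0$. $\Box$

\medskip
{\it Reduction of the Kondo lattice.} Group the vertices of the reference lattice into
cubic blocks of odd side, much larger than the terms of $H_0$. The unit cell is a cube
of $3^d$ blocks. We shall construct a Heisenberg Hamiltonian $H_S$ that imitates $H_0$,
and we put
\[
H_N=\sum_{\langle xy\rangle}{\bf M}_x\cdot{\bf M}_y ,
\]
with the sum over neighboring blocks.

\medskip
\noindent{\bf Lemma 2.} {\it For any $\epsilon>0$ there is $H_S$, and then for any
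$\epsilon'>0$ there are $t$ and $J_2$, with the following properties. For
$0\le z\le2$ a finite-depth local unitary $U_e$ gives, up to a constant,
\begin{equation}
U_e^+H(zJ_2)U_e=z^2H_N+z^3(H_S-H_N)+\sum_x{\cal E}_x+H_b+\sum_xW'_x . \label{eff}
\end{equation}
Here ${\cal E}_x\ge0$ is the excitation energy of the flat orbitals in cell $x$, $H_b$
is the Hamiltonian of the remaining orbitals, $W'_x$ is local, and
$\|W'_x(1+{\cal E}_x)^{-1}\|\le\epsilon'$. For $z=1$ and small $\epsilon'$, a further
such unitary $U_s$ and ${\cal V}$ bring this to the form {\rm(\ref{form})}, with the
stabilizers above and additional single-qubit stabilizers $Z$. The gates of $U_e$ and
$U_s$ can be taken arbitrarily close to 1. The unit cell, the number of gates and all
ranges do not depend on $\epsilon,\epsilon'$.}

\medskip
\noindent{\it Proof.} We use perturbative mediators, as in \cite{ot,cmp}. A {\it step}
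replaces a term $h_0$ by an operator $h$ on a bounded cluster that includes a new
mediator. We require a unitary $u\to1$ on the cluster and a mediator Hamiltonian
${\cal E}$, with a unique ground state of zero energy and a gap of at least 1, such that
\begin{equation}
\|(u^+hu-{\cal E}-h_0-{\rm const})(1+{\cal E})^{-1}\|\to0 \label{step}
\end{equation}
as the parameters of the step tend to infinity.

Each step is applied to one term and its translates, whose clusters will be disjoint.
The product of their $u$'s changes every other local term by $o(1)$. The unitaries of
earlier steps commute with the new ${\cal E}$, so they preserve the bound
(\ref{step}). After finitely many steps, with parameters chosen one after another, we
therefore recover the original Hamiltonian, the mediator energies, and an arbitrarily
small relatively bounded remainder. We perform a step for every term that can occur,
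even if its coefficient is zero. The geometry is then fixed before any parameter is
chosen.

To verify (\ref{step}) we use the finite-dimensional Schrieffer--Wolff transformation
\cite{bdl}. Let $h={\cal E}+V$, where ${\cal E}$ is $\Delta$ times a fixed nonnegative
operator. Let $\Pi$ project on its kernel and let $G$ be its inverse on the complement.
Suppose $\|V\|=O(\Delta^{2/3})$ and $\|\Pi V\Pi\|=O(\Delta^{1/2})$. Then there is
$u=1+O(\|V\|/\Delta)$ such that $u^+hu={\cal E}+O(\|V\|)$ is block diagonal, with low
block
\begin{equation}
\Pi V\Pi-\Pi VGV\Pi+\Pi VGVGV\Pi+o(1). \label{sw}
\end{equation}
The error in the high block is $o(\Delta)$. So (\ref{step}) holds once (\ref{sw}) equals
$h_0+{\rm const}+o(1)$.

{\it (i) Reduction to two-spin exchange.} Let $Q_{ij}=2{\bf S}_i\cdot{\bf S}_j+\frac12$
be the transposition of two spins. Invariant tensors of even rank of the rotation
group are sums of products of Kronecker symbols. Hence each term of $H_0$ is a real
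combination of products of transpositions on disjoint pairs. Call the number of factors
the degree.

The mediator is a new quartet ${\bf T}_1,\ldots,{\bf T}_4$, with total spin ${\bf T}$.
Put $\hat n=(1+Q_{12})/2$ and $\hat X=(Q_{13}-Q_{23})/\sqrt3$. On the singlet space
$\hat n$ has eigenstates $|0\rangle,|1\rangle$, which $\hat X$ exchanges. There we also
have $Q_{14}=Q_{23}$ and $Q_{12}+Q_{13}+Q_{23}=0$.

Write a term of degree $k\ge3$ as $\lambda A_1A_2A_3$, where $A_1,A_2$ have degree 1. Take
\[
h=\Delta(\hat n+{\bf T}^2)+\Delta^{2/3}\Big[(A_1+A_2)\hat X+\frac\lambda2A_3\hat n\Big]
+\Delta^{1/3}(A_1+A_2)^2-\lambda A_3 .
\]
The second order in (\ref{sw}) cancels the $\Delta^{1/3}$ term. The third order is
$\frac\lambda2A_3(A_1+A_2)^2=\lambda A_3+\lambda A_1A_2A_3$. This gives the required
term, and $h$ has degree at most $k-1$.

For a term $\lambda Q_{ab}Q_{cd}$ of degree 2, first consider on the singlet space
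\[
h_1=\Delta\hat n+\sqrt\Delta\,\Big[Q_{ab}\big(Q_{13}-\tfrac12\big)
+\tfrac{2\lambda}3Q_{cd}\big(Q_{14}-\tfrac12\big)\Big].
\]
Its first order vanishes. Its second order is
$-\frac34(Q_{ab}-\frac{2\lambda}3Q_{cd})^2=\lambda Q_{ab}Q_{cd}+{\rm const}$. Next, at
fixed $\Delta$, take
\[
h=\Delta'{\bf T}^2+\sqrt{\Delta'}\,\big[(\mu{\bf S}_a+{\bf S}_b)\cdot({\bf T}_1+{\bf T}_3)
+(\mu'{\bf S}_c+{\bf S}_d)\cdot({\bf T}_1+{\bf T}_4)\big]+h_2 .
\]
On singlets $({\bf T}_1+{\bf T}_3)\cdot({\bf T}_1+{\bf T}_4)=0$ and
$({\bf T}_1+{\bf T}_j)^2=1+Q_{1j}$. The intermediate states have ${\bf T}^2=2$. The second
order is therefore
\[
-\tfrac16(\mu{\bf S}_a+{\bf S}_b)^2(1+Q_{13})-\tfrac16(\mu'{\bf S}_c+{\bf S}_d)^2(1+Q_{14}).
\]
For $\mu=-6\sqrt\Delta$ and $\mu'=-4\lambda\sqrt\Delta$ it differs from $h_1$ by terms of
degree at most 1, which we supply through $h_2$. Compose the two rotations, extending
the one for $h_1$ by the identity outside the singlet space. This gives (\ref{step})
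with ${\cal E}=\Delta'{\bf T}^2+\Delta\hat n$, for $\Delta'$ large compared with $\Delta$.

Place each quartet in the block of one of the spins that it serves, and repeat each
step in all blocks. We arrive at a Heisenberg Hamiltonian $H_S$ that couples only equal
or touching blocks. The number of spins per block is still odd.

{\it (ii) Exchange generated by electrons.} Write the Kondo term as
$z\sum_i{\bf S}_i\cdot\frac12\varphi_i^+\boldsymbol\sigma\varphi_i$. Here $\varphi_i$ is an
unnormalized real combination of orbitals, initially zero. For a bond $(i,j)$ add a
filled orbital $e_-$ at energy $-\Delta$ and an empty orbital $e_+$ at energy $\Delta$,
and let
\[
\varphi_i\to\varphi_i+g(e_-+e_+),\qquad \varphi_j\to\varphi_j+g(e_-+\vartheta e_+),
\qquad\vartheta=\pm1 ,
\]
with $g=O(\Delta^{1/3})$. Let $V$ be the change in the Kondo term. Its cross terms with
older orbitals are $O(g)$ and change the charge of the mediator. They must occur twice
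in (\ref{sw}), and so contribute $O(g^2/\Delta)=o(1)$.

The rest of $V$ takes the closed shell to the triplet states
$|\mu\rangle=2^{-1/2}e_+^+\sigma^\mu e_-|0\rangle$, of energy $2\Delta$, with amplitude
$zg^2K^\mu/\sqrt2$, where ${\bf K}={\bf S}_i+\vartheta{\bf S}_j$. Within the triplet its
matrix elements are $-izg^2\varepsilon_{\lambda\mu\nu}I^\lambda$, where
${\bf I}={\bf S}_i+{\bf S}_j$. Thus (\ref{sw}) equals
\[
-\frac{z^2g^4}{4\Delta}{\bf K}^2
-\frac{iz^3g^6}{8\Delta^2}\,\varepsilon_{\lambda\mu\nu}K^\mu I^\lambda K^\nu+o(1).
\]
For $\vartheta=1$ we have $-i\varepsilon_{\lambda\mu\nu}K^\mu I^\lambda K^\nu=-{\bf I}^2$.
For $\vartheta=-1$ the operator ${\bf K}$ exchanges singlet and triplet, and the same
expression is $-6$ times the singlet projector. Up to a constant we obtain
\begin{equation}
\Big[-\vartheta\,\frac{z^2g^4}{2\Delta}+(1-2\vartheta)\frac{z^3g^6}{4\Delta^2}\Big]
{\bf S}_i\cdot{\bf S}_j+o(1). \label{rkky}
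\end{equation}
The first term is the indirect (RKKY) exchange. The second is its leading Kondo
enhancement, in which the electron--hole pair scatters once more from one of the spins.

Start from $z^2H_N+z^3(H_S-H_N)$. Taking $g^6\propto\Delta^2$ produces any
$z^3{\bf S}_i\cdot{\bf S}_j$ term of either sign, provided we add to $V$ a direct exchange
$\propto z^2\Delta^{1/3}$ that cancels the first term of (\ref{rkky}). Do this for all
bonds. Only direct exchange proportional to $z^2$ is left. Remove it bond by bond with
$g^4\propto\Delta$, for which the second term of (\ref{rkky}) tends to zero. No direct
exchange now remains. Each step is repeated in all unit cells. Since a cell is three
blocks wide, translated clusters share neither spins nor orbitals.

An empty orbital with $\Delta\to\infty$ and fixed amplitudes in one or two of the
$\varphi_i$ defines a step with $h_0=0$. Use one such orbital per bond to cancel the
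overlap of $\varphi_i$ with $\varphi_j$. Use one per spin to raise all squared norms to a
common value $J_0$. Finally add $\eta a_i$ to $\varphi_i$, with $\eta$ so small that the
change fits into $W'$. With $J_2=J_0+\eta^2$, the orbitals $c_i=\varphi_i/\sqrt{J_2}$ are
orthonormal, and the exchange is $zJ_2\sum_i{\bf s}_i\cdot{\bf S}_i$.

To make the $c_i$ site orbitals, add a decoupled empty orbital $c'_i$ for each $i$ and
count it in $H_b$. The orthogonal map that exchanges each $c_i$ with $c_i'$ and fixes
their orthogonal complement has finite range. In the new basis the Hamiltonian is
exactly (\ref{H}). This proves (\ref{eff}).

{\it (iii) Qubit form.} Identify each mediator quartet with four qubits through an
eigenbasis of its ${\cal E}$, with ground state $|0000\rangle$. Represent each flat
fermion mode as $\sigma_m^-\otimes\chi_m$. The $\chi_m$ are Majorana operators of an
enlarged bath, anticommuting with one another and with the bath fermions. This respects
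the anticommutation relations, so it gives a direct sum of copies of the physical
problem. Local operators become local qubit operators times bath operators, as Lemma 1
allows. Let $E_x$ be the sum of the terms of (\ref{H0}) and of the mediator energies in
cell $x$. We obtain (\ref{form}). $\Box$

\medskip
\noindent{\it Proof of the Theorem.} The parameters are chosen in this order: the block
size; $p$; $\epsilon$, a small fraction of $\epsilon_0$; $H_S$; $z_1=J_1/J_2$; $\epsilon'$;
the flat orbitals; $\eta$. None of them depends on $H_b$. For (a) and (b) we work in the
frame (\ref{form}), which changes the size of an operator by at most a constant factor.

Call a syndrome {\it $(x,\ell)$-bad} if ${\rm supp}\,\kappa(s)$ covers at least a quarter
of some connected set of $u\ge\ell$ cells containing $x$. By (\ref{ls}), for small $p$,
\begin{equation}
{\rm Prob}\,[(x,\ell)\hbox{-bad}]\le\sum_{u\ge\ell}(2Cp^{1/4})^u\le e^{-\ell}. \label{bad}
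\end{equation}

(a) Let $\bar P$ run over the products of the $2d$ basic logical operators of the toric
code. Dress them by error correction (cf.\ \cite{cong}):
\[
\tilde P=\sum_s\kappa(s)\bar P\kappa(s)\Pi_s .
\]
Each $\tilde P$ is $\bar P$ times a sign that depends on $s$, so it is a physical operator.
They generate the algebra of $2^d\times2^d$ matrices and commute with $E_x$ and $H_b$.

Put $\ell_0=L/4r$. Let $P$ be a Pauli operator on at most $\ell_0/4$ cells that takes $s$
to $s'$. It commutes with all $\tilde P$ on the sector $s$ if $\kappa(s')P\kappa(s)$ is a
product of stabilizers. By (T) this can fail only if the union of the three supports has
a component $\Lambda$ with $|\Lambda|\ge\ell_0$. Minimality of $\kappa(s')$ gives
\[
|\Lambda|\le2|\Lambda\cap{\rm supp}\,\kappa(s)|+2|{\rm supp}\,P| ,
\]
so $s$ is then $(x,\ell_0)$-bad for some $x$. Hence for every $O$ of size $\ell_0/4$,
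\begin{equation}
\|[O,\tilde P]\psi\|\le2\|O\|L^{d/2}e^{-\ell_0/2}. \label{comm}
\end{equation}
Let $e_{\alpha\beta}$ be matrix units of the algebra, labelled so that
$\|e_{11}\psi\|^2\ge2^{-d}$, and put $\psi_\alpha=e_{\alpha1}\psi/\|e_{11}\psi\|$. Applying
(\ref{comm}) to each $W_x$ bounds $(H-E_0)\psi_\alpha$. Applying it to $O$ gives the
second assertion.

(b) Let $\Sigma$ be a string of $X_e$ joining two vertices $v,w$. Define $H'$ by replacing
each $E_x$ with $\Sigma E_x\Sigma$. This only reverses the signs of $G_v$ and $G_w$ in
(\ref{H0}), so $\|H'-H\|\le C$. In the reference state of $H'$ there is one unpaired spin
at each of $v$ and $w$, and the electron occupations are unchanged. A ground state $\psi'$
of $H'$ has $\langle\psi'|H|\psi'\rangle\le E_0+2C$. Moreover $\Sigma H'\Sigma$ has the
form (\ref{form}) with $\epsilon$ multiplied by a geometric constant, so (\ref{bad})
holds for $\Sigma\psi'$.

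Suppose that a Pauli operator $P$ connects the sector $s$ of $\psi$ to the sector of
$\psi'$ that $\Sigma$ maps to $s'$. Then $\kappa(s')P\kappa(s)$ violates exactly $G_v$ and
$G_w$, so it contains a path of $X_e$ from $v$ to $w$. If $P$ has size $c\ell$, it covers
at most half of the cells of this path. Then $s$ or $s'$ is $(x,c'\ell)$-bad for some $x$
next to $v$. Thus $O$ has no matrix elements between the remaining sectors, and
(\ref{bad}) gives the claim.

(c) Each f spin has a local projector $\Pi_i$, a function of the stabilizers, with
$\Pi_i{\bf S}_i\Pi_i=0$. For a spin in a quartet take the singlet projector of the
quartet. For any other spin take $\pi_v$, or $\pi_v\pi_e$, of its vertex or half-edge:
for each value of the bits the spin is then part of a singlet pair. A defect lies within
distance $r$ of ${\rm supp}\,\kappa(s)$, so $\langle1-\Pi_i\rangle\le Cp$. It follows that
$|\langle S_i^\mu O\rangle|\le C\sqrt p\,\|O\|$ for every $O$ that commutes with $\Pi_i$,
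in particular for $s_i^\mu$ and for distant $S_j^\mu$. Undoing $U_eU_s$ changes these
averages by an arbitrarily small amount.

Small changes of $t$ and $J$ can be absorbed in $W_x$, and interactions among the $a$
electrons in $H_b$. This proves the last sentence of the Theorem.

(d) We have $[a_{\bf k},H]=\xi_{\bf k}a_{\bf k}+O_{\bf k}$, where $O_{\bf k}$ is a
normalized linear combination of the operators
$O_i=\frac12\eta\sqrt{J_2}\,({\bf S}_i\cdot\boldsymbol\sigma)c_i$. The integral in (d)
equals $\langle\{O_{\bf k},O_{\bf k}^+\}\rangle$. Since $\{O_i,O_j^+\}=0$ for $i\neq j$, it
is at most $C\eta^2J_2$, and $\eta$ is chosen last.

(e) The relative bound in (\ref{eff}) implies $\pm W'_x\le\epsilon'(1+{\cal E}_x)$. Compare
the ground state of (\ref{eff}) with the product of the classical N\'eel state of the
blocks and the ground states of ${\cal E}$ and $H_b$. This gives
\[
\overline{\langle{\bf M}_x\cdot{\bf M}_y\rangle}\le-M_0^2+Cz+C\epsilon'/z^2 ,
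\]
where the bar is the average over neighboring blocks. Choose $z=z_1$ small and then
$\epsilon'$ small. After undoing $U_e$ the average is still at most $-M_0^2+2$.

Let ${\bf m}_x=(-1)^{|x|}{\bf M}_x$. Since ${\bf M}_x^2\le M_0(M_0+1)$, the average of
$\langle({\bf m}_x-{\bf m}_y)^2\rangle$ over neighbors is at most $2M_0+4$. Also
$\overline{\langle{\bf m}_x^2\rangle}\ge M_0^2-2$. The triangle inequality along a path of
at most $R$ steps now gives
\[
\overline{\langle{\bf m}_x\cdot{\bf m}_{x+y}\rangle}\ge M_0^2-2-dR^2(M_0+2).
\]
This exceeds $(1-\delta)M_0^2$ for large blocks.

(f) The hopping term has bounded norm per cell. Compare the ground state with a product
of on-site singlets, for which ${\bf s}_i\cdot{\bf S}_i=-3/4$. $\Box$

\bigskip
\noindent 3. In conclusion, the third regime proposed in \cite{kkm} exists as a ground
state of the Kondo lattice (\ref{H}), on an open set of parameters. Property (a) is the
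degeneracy of a deconfined $Z_2$ gauge field, with a splitting exponentially smaller
than the typical level spacing of the Fermi sea. Property (b) shows that no operation
on the conduction electrons, however nonlocal, can remove the separated defects. The
liquid is stabilized by Kondo scattering in the precise sense of (\ref{eff}). The
indirect exchange alone gives the antiferromagnet $H_N$, and its Kondo correction turns
this into $H_S$. Lemma 1 applies more widely, to any local stabilizer model with
property (T) that is weakly coupled to a gapless system.

Several parts of the picture of \cite{kkm} remain unproved. Our hopping matrix has many
orbitals and widely separated energy scales, and the result says nothing about a single
band or a particular compound. The Kondo correction in (\ref{rkky}) comes from bands away
from the Fermi level, so it contains no logarithm, and the band at the Fermi level has
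only a small weight on the Kondo orbitals. The neutral defects are pinned in (b); we
obtain neither a spinon Fermi surface nor heavy masses. The N\'eel correlations in (e)
are those of block spins and extend to an arbitrarily large but finite distance. We have
not located the boundaries between the three regimes.

Because the cell contains an odd number of f spins, a Kondo-screened Fermi liquid would
have a Fermi volume different from that of $\xi_{\bf k}$ \cite{osh}. Property (d) shows
that the electron spectrum follows $\xi_{\bf k}$ to any prescribed resolution. It does not
prove a sharp Fermi surface, since pairing or a weak density wave may set in at lower
energies. The proof of (a)--(c) holds whether or not this happens.

\end{document}
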